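\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SL}{\operatorname{SL}}

\title[Lyapunov Exponents of Infinite Hamiltonian Lattices]{Positive Lyapunov exponents for infinite Hamiltonian lattices with arbitrarily weak nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider deterministic symplectic lattices with infinitely many sites, started from Liouville measure. The discrete sine-Gordon equation is a chain of coupled standard maps with parameter $K$. We show that for every $K\ne0$, a local perturbation of almost every solution grows exponentially, at a rate of at least $c\min(K^2,1)$. For the Ising swap spin chain, which was expected on numerical grounds to be chaotic, we determine exactly which parameters give exponential growth. We also find an open set of lattice maps, accumulating on an integrable one, all of which have positive space-time entropy.

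The proofs follow the dynamics along light rays. In this direction the initial data act as a noise, and the linearized equation becomes a non-stationary product of random operators on a Hilbert space. In an exponentially weighted norm these operators are close to isometries, and we bound their growth from below by a martingale argument that is uniform in the state of the lattice.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper concerns chaos in infinite Hamiltonian lattices that are close to integrable. Informally, we show that a chain of coupled standard maps has no stochasticity threshold: however weak the nonlinearity, almost every orbit of the infinite chain is exponentially unstable. No noise is added to the dynamics. Write $\T=\R/2\pi\Z$ and
\[
\square u(t,x)=u(t+1,x)+u(t-1,x)-u(t,x+1)-u(t,x-1).
\]

\begin{thm}\label{thm:main}
There is an absolute constant $c>0$ with the following property. Let $f\colon\T\to\R$ be a non-constant $C^1$ function, let $\sigma^2$ be the mean of $(f')^2$, and let $L=\max|f'|$. Let $u$ be the $\T$-valued solution of
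\begin{equation}\label{eq:SG}
\square u=f(u),\qquad t\ge1,\ x\in\Z,
\end{equation}
whose initial values $u(0,x)$, $u(1,x)$ are independent and uniform. Let $\eta$ solve the linearized equation $\square\eta=f'(u)\eta$ with any fixed, non-zero, finitely supported initial values. Then almost surely
\[
\liminf_{t\to\infty}\frac1t\log\max_x\big(|\eta(t,x)|+|\eta(t+1,x)|\big)\ge \frac{c\,\sigma^2}{(1+L)^2}.
\]
\end{thm}

For $f=K\sin$, equation \eqref{eq:SG} is the discrete sine-Gordon equation, and its spatially constant solutions are the orbits of Chirikov's standard map. The theorem gives a rate of order at least $\min(K^2,1)$ for every $K\neq0$. In the appendix we show that the rate is at most $|K|/\sqrt8$. Theorem \ref{thm:finite} below gives a version for finite perturbations: an error of size $\delta$ reaches order one in time $O(\log(1/\delta))$.

Our other two results concern circuits. Let $M$ be a closed Riemannian manifold with normalized volume $\mu$. A \emph{gate} is a $C^1$ diffeomorphism $\Phi=(\Phi_1,\Phi_2)$ of $M\times M$ that preserves $\mu\otimes\mu$. Two rows of particles with states in $M$ move through each other, and the $j$th right-mover meets the $i$th left-mover at time $i+j$ and position $i-j$. Their states just before they meet are $\omega(i,j)=(S(i,j),T(i,j))$, and
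\begin{equation}\label{eq:circuit}
\big(S(i+1,j),\,T(i,j+1)\big)=\Phi\big(S(i,j),\,T(i,j)\big).
\end{equation}
The configuration at time $t$ is $\omega(t)=(\omega(i,j))_{i+j=t}$. The coordinates of $\omega(0)$ are always independent with law $\mu$. A \emph{local perturbation} is a non-zero tangent vector $\dot\omega(0)$ at $\omega(0)$ that is supported on a fixed finite set of sites and depends measurably on the states at those sites only. We write $\dot\omega(t)$ for its image under the linearized dynamics, and $\|\dot\omega(t)\|$ for the supremum norm.

The \emph{Ising swap model} of Christopoulos, De Luca, Kovrizhin and Prosen \cite{CDKP} is a chain of classical spins. Here $M$ is the unit sphere in $\R^3$. After a fixed rotation of each of the two rows, the gate is
\begin{equation}\label{eq:ising}
\Phi(S,T)=\big(R_x(2\gamma)R_z(\alpha T^z)S,\ R_x(2\beta)R_z(\alpha S^z)T\big),
\end{equation}
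where $R_x$ and $R_z$ are rotations about the coordinate axes. These authors observed that the model is integrable if $\alpha=0$, or if both $\beta$ and $\gamma$ lie in $\{0,\pi\}$. They predicted chaos away from these points, and supported this by numerical Lyapunov spectra. We settle the question for the infinite chain. The prediction holds once the exceptional set is enlarged.

\begin{thm}\label{thm:ising}
If $\alpha\sin2\beta\sin2\gamma\ne0$, then there exists $\lambda>0$ such that every local perturbation of the Ising swap model satisfies, almost surely,
\[
\liminf_{t\to\infty}\tfrac1t\log\|\dot\omega(t)\|\ge\lambda.
\]
If $\alpha\sin2\beta\sin2\gamma=0$, then every local perturbation satisfies $\|\dot\omega(t)\|=O(t^2)$.
\end{thm}

The law of $(\omega(i,j))_{(i,j)\in\Z^2}$ is invariant under translations. The \emph{space-time entropy} $h(\Phi)$ is the Kolmogorov--Sinai entropy of this $\Z^2$-action, that is, the entropy per collision. Take $M=\T^2$, write $S=(q,p)$ and $T=(\theta,\phi)$, and consider the symplectic gate
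\begin{equation}\label{eq:rotor}
\Phi^K:\qquad
\begin{aligned}
p'&=p+K\sin(q-\theta),&\qquad q'&=q+p',\\
\phi'&=\phi-K\sin(q-\theta),&\qquad \theta'&=\theta+\phi'.
\end{aligned}
\end{equation}
For $K=0$ the circuit is an integrable system of free rotors.

\begin{thm}\label{thm:entropy}
For every $K\ne0$ there are $h_K>0$ and a $C^1$ neighborhood of $\Phi^K$ in which every $C^2$ gate $\Phi$ satisfies $h(\Phi)\ge h_K$.
\end{thm}

The motivation for these results is the Fermi--Pasta--Ulam--Tsingou problem. With finitely many degrees of freedom, KAM theory shows that most orbits of a weakly perturbed, non-degenerate integrable system are regular. Since the work of Izrailev and Chirikov \cite{IC}, it has been asked whether a threshold for chaos survives in the thermodynamic limit. Simulations suggest that it does not, and that the Lyapunov exponent is positive at every non-zero strength of the nonlinearity; see \cite{CCPC} and the recent survey \cite{Fu}. Theorems \ref{thm:main}--\ref{thm:entropy} prove that there is no threshold in three explicit real-analytic families.

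We should also say what is not proved. Our lattices evolve in discrete time, and they are dual in the sense of Definition \ref{def:dual} or, in Theorem \ref{thm:entropy}, close to dual. We prove nothing about the Fermi--Pasta--Ulam--Tsingou chain itself. Theorems \ref{thm:main} and \ref{thm:ising} concern the growth of a single tangent vector, and do not assert that the entropy is positive.

\subsection{Related Results}
Lower bounds on Lyapunov exponents of conservative systems are hard to obtain without an invariant cone field. Blumenthal, Xue and Young \cite{BXY} treated the standard map with a large parameter and a small added noise. Positive metric entropy of the standard map itself, for all sufficiently large parameters, was obtained only recently \cite{OAI}; see also \cite{Sli}. Near integrable systems, Berger and Turaev \cite{BT} constructed perturbations with positive metric entropy. The deterministic results just mentioned give instability on a set of positive measure. In infinite volume we obtain it almost everywhere and for every $K\ne0$.

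For infinite systems, rigorous results on space-time chaos have mostly relied on built-in hyperbolicity. The basic examples are weakly coupled expanding maps \cite{BS} and the gas of hard spheres \cite{SC}. For smooth Hamiltonian chains, the exponential spreading of a local perturbation has been studied numerically, for instance in \cite{Das}. We know of no earlier proof of it for almost every initial condition at arbitrarily weak nonlinearity.

Space-time duality was introduced for coupled cat maps by Gutkin and Osipov \cite{GO}, and has been studied extensively for quantum circuits; see the review \cite{BCP}. Classical dual circuits were introduced in \cite{CDKP} and by Lakshminarayan \cite{Lak}. These two papers compute correlation functions from a one-site Markov operator on the edge of the light cone. In \cite{Lak} this is used to show that a circuit of coupled standard maps is mixing arbitrarily close to integrability. The independence behind these computations is also the basis of Lemma \ref{lem:fresh} below. By itself it does not produce instability. In the models of Theorems \ref{thm:main} and \ref{thm:ising}, a perturbation grows at most polynomially at any fixed distance from the edge of the cone.

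Two further ingredients have precedents. Exponentially weighted tangent vectors are used in the numerical study of velocity-dependent Lyapunov exponents \cite{DK,LPT}. Bounding a non-stationary random product by adding up one-step gains that are uniform in the state is the method of \cite{GK}, and \cite{BDQ} shows that noise of size $\epsilon$ gives gains of order $\epsilon^2$. Those papers measure the gain by relative entropy and treat independent matrices of a fixed size. Our operators depend on the past and act in infinite dimensions, with only two scalar random variables per step. We therefore measure the gain by a second-order expansion of a logarithmic norm, as in Khasminskii's formula \cite{Kha}.

\subsection{Outline of the Approach}
We reorganize \eqref{eq:circuit} so that in step $n$ the $n$th left-mover passes through the whole row of right-movers. Its initial state is independent of everything seen so far. In a dual circuit its conditional law remains uniform however far it has traveled into the row. The deterministic lattice thus becomes a system driven by independent noise. This is set up in Section \ref{sec:prelim}.

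Each right-mover is then moved by a composition of independent random maps. If this composition has a positive Lyapunov exponent, then the chain rule for entropy shows that the circuit has positive space-time entropy. We prove this in Section \ref{sec:entropy}, and it is enough for Theorem \ref{thm:entropy}.

For the other two models this exponent is zero, and any growth must come from passing the perturbation deeper into the row. We weight the perturbation at depth $j$ by a factor that decays exponentially in $j$. One step is then an isometry composed with a small martingale increment. The difficulty is that the noises at different depths are functions of the same random variable. They may be perfectly correlated, in a way that depends on the past. In the worst case the second-order gain in the logarithm of the weighted $\ell^2$ norm is exactly zero.

We deal with this in two ways. For \eqref{eq:SG}, the tangent vector splits into two martingales, each of which sets the variance of the other. Proposition \ref{prop:pair} shows that any such pair grows exponentially, whatever the correlations within each half. For the spin chain, we bound the gain below by a sum of terms involving two neighboring spins. The frames of two neighboring spins perform a random walk on $\SO(3)\times\SO(3)$, so these terms can be averaged. Both computations are in Section \ref{sec:growth}, and the theorems are deduced in Section \ref{sec:conclusion}.

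\section{Preliminaries}\label{sec:prelim}
Here we write \eqref{eq:SG} as a circuit and collect the facts about circuits that we need.

\subsection{The sine-Gordon lattice as a circuit}
Given a solution of \eqref{eq:SG}, put $(t,x)=(i+j,i-j)$ and
\begin{equation}\label{eq:coords}
\begin{aligned}
S(i,j)=(q,p)&=\big(u(t,x),\ u(t+1,x)-u(t,x+1)\big),\\
T(i,j)=(\theta,\phi)&=\big(u(t,x+1),\ u(t+1,x+1)-u(t,x)\big).
\end{aligned}
\end{equation}
Equation \eqref{eq:SG} at the points $(t+1,x+1)$ and $(t+1,x)$ says exactly that \eqref{eq:circuit} holds with $M=\T^2$ and
\begin{equation}\label{eq:SGgate}
q'=q+\phi,\qquad p'=p+f(q'),\qquad \theta'=\theta+p,\qquad \phi'=\phi+f(\theta').
\end{equation}
This gate is symplectic, since it is the time-one map of the Hamiltonian $p\phi$ followed by a kick. The change of variables \eqref{eq:coords} applies one fixed automorphism of $\T^4$ to disjoint blocks of the values $u(t,\cdot)$, $u(t+1,\cdot)$. Hence it preserves Haar measure, and it changes the supremum norm of a tangent vector by a bounded factor.

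\subsection{Randomness along light rays}
\begin{definition}\label{def:dual}
A gate is \emph{dual} if the maps $\Phi_1(\cdot,T)$ and $\Phi_2(S,\cdot)$ preserve $\mu$ for all $S,T\in M$.
\end{definition}
The gates \eqref{eq:ising}, \eqref{eq:rotor} and \eqref{eq:SGgate} are dual. Let $\F_n$ be the $\sigma$-algebra generated by the initial states of all right-movers together with the initial states $T(i,-i)$ for $i<n$.

\begin{lem}\label{lem:fresh}
For any gate, the following hold.
\begin{enumerate}
\item If $i+j\ge0$, then $\omega(i,j)$ depends only on the $\omega(k,-k)$ with $-j\le k\le i$. Moreover, $S(i,j)$ is $\F_i$-measurable and $T(i,j)$ is $\F_{i+1}$-measurable.
\item The variables $S(0,j)$, $j\ge0$, and $T(i,0)$, $i\ge0$, are independent with law $\mu$.
\item If the gate is dual and $n+j\ge0$, then the conditional law of $T(n,j)$ given $\F_n$ is $\mu$.
\end{enumerate}
\end{lem}
\begin{proof}
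Part (1) follows from \eqref{eq:circuit} by induction on $i+j$.

For (2), fix $n$. Starting from the initial data, perform the finitely many collisions $(i,j)$ with $i+j\ge0$, $\min(i,j)<0$ and $\max(i,j)<n$, in order of increasing $i+j$. Each collision preserves the product measure. At the end, for $0\le i,j<n$, the $j$th right-mover is in state $S(0,j)$ and the $i$th left-mover is in state $T(i,0)$.

For (3), the variable $T(n,-n)$ has law $\mu$ and is independent of $\F_n$. We obtain $T(n,j)$ from it by applying the maps $\Phi_2(S(n,k),\cdot)$ for $-n\le k<j$. These maps are $\F_n$-measurable and preserve $\mu$.
\end{proof}

\subsection{Local perturbations}\label{subsec:local}
After a translation, we may assume that a local perturbation is supported on, and depends only on, the sites $(-j,j)$ with $0\le j<N$. We do so from now on. Let $\Lambda\ge1$ bound the derivative of the gate in the supremum norm. Lemma \ref{lem:fresh}(1) and the locality of \eqref{eq:circuit} give, for $n\ge1$ and $j\ge0$,
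\begin{equation}\label{eq:local}
\dot T(n,0)=0,\qquad \dot S(n,j)\text{ is $\F_n$-measurable},\qquad |\dot S(n,j)|\le\Lambda^j\|\dot\omega(n)\|.
\end{equation}
The next lemma allows us to follow the right-movers only. The \emph{mirror image} of a gate is obtained by exchanging the roles of $S$ and $T$.

\begin{lem}\label{lem:mirror}
Suppose that, for a gate and for its mirror image, every local perturbation satisfies $\liminf\frac1t\log\|\dot\omega(t)\|\ge\lambda$ almost surely on the event that $(\dot S(1,j))_{j\ge0}\ne0$. Then every local perturbation satisfies this bound almost surely.
\end{lem}
\begin{proof}
The collisions with $i\le0$, $j<N$ and $i+j\ge0$ map the initial states at the sites $(-j,j)$, $0\le j<N$, diffeomorphically to
\[
(S(1,j))_{0\le j<N}\quad\text{and}\quad (T(i,N))_{-N<i\le0}.
\]
So the perturbation of at least one of these two lists is non-zero. The reflection $(i,j)\mapsto(j-N+1,\,i+N-1)$ preserves time and the support of the perturbation, exchanges the two lists, and replaces the gate by its mirror image.
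\end{proof}

\section{Entropy of Circuits}\label{sec:entropy}
In this section the gate need not be dual. We assume that it is $C^2$ and that $g_T=\Phi_1(\cdot,T)$ is a diffeomorphism of $M$ for every $T$. Let $T_0,T_1,\dots$ be independent with law $\mu$, put $g^n=g_{T_{n-1}}\circ\dots\circ g_{T_0}$, and define
\[
\chi(\Phi)=\lim_{n\to\infty}\frac1n\int\E\log\|D_Sg^n\|\,d\mu(S).
\]
Because $\Phi$ preserves $\mu\otimes\mu$, the measure $\mu$ is stationary for these random maps. For a finite measurable partition $\mathcal P$ of $M$, let
\[
H_n(\mathcal P)=\E\,H_\mu\Big(\bigvee_{i=0}^{n-1}(g^i)^{-1}\mathcal P\Big).
\]
We use Pesin's formula for random maps, due to Ledrappier and Young \cite{LY}, in the form given in \cite[Ch.~IV]{LQ}. It applies to independent, identically distributed maps from a compact family of $C^2$ diffeomorphisms of a closed manifold, with an absolutely continuous stationary measure $\mu$. It states that
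\begin{equation}\label{eq:pesin}
\sup_{\mathcal P}\lim_{n\to\infty}\frac1nH_n(\mathcal P)=\int\sum_k\lambda_k^+\,d\mu,
\end{equation}
where the $\lambda_k$ are the Lyapunov exponents, counted with multiplicity. By the subadditive ergodic theorem, the right side is at least $\chi(\Phi)$.

\begin{prop}\label{prop:entropy}
Under these assumptions, $h(\Phi)\ge\chi(\Phi)$.
\end{prop}
\begin{proof}
Fix $\mathcal P$ and $n$. For $0\le j<n$, let $I_j$ be the list of the atoms of $\mathcal P$ that contain $S(0,j),\dots,S(n-1,j)$. By the definition of the entropy of a $\Z^2$-action,
\[
h(\Phi)\ge\lim_{n\to\infty}n^{-2}H(I_0,\dots,I_{n-1}).
\]
Let $\mathcal G_j$ be generated by the $T(i,0)$ with $0\le i<n$ and the $S(0,k)$ with $0\le k<j$. The lists $I_0,\dots,I_{j-1}$ and the states $T(0,j),\dots,T(n-1,j)$ are $\mathcal G_j$-measurable. By Lemma \ref{lem:fresh}(2), $S(0,j)$ has law $\mu$ and is independent of $\mathcal G_j$. By the same lemma and translation invariance, $T(0,j),\dots,T(n-1,j)$ are independent with law $\mu$. Since $S(i+1,j)=g_{T(i,j)}S(i,j)$, it follows that $H(I_j\mid\mathcal G_j)=H_n(\mathcal P)$. The chain rule gives
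\[
H(I_0,\dots,I_{n-1})=\sum_{j<n}H(I_j\mid I_0,\dots,I_{j-1})\ge\sum_{j<n}H(I_j\mid\mathcal G_j)=nH_n(\mathcal P).
\]
Divide by $n^2$ and apply \eqref{eq:pesin}.
\end{proof}

\section{Tools for Proving Exponential Growth}\label{sec:tools}
For the gates \eqref{eq:ising} and \eqref{eq:SGgate} we have $\chi(\Phi)=0$, so Proposition \ref{prop:entropy} gives nothing. This section contains the two estimates that we use instead.

\subsection{From drift to growth}
\begin{lem}\label{lem:azuma}
Let $(Z_k)_{k\ge0}$ be adapted to a filtration $(\mathcal G_k)$. Suppose that $|Z_{k+1}-Z_k|\le B$ and $\E[Z_{k+1}-Z_k\mid\mathcal G_k]\ge a>0$. Then
\[
\P\big(Z_k-Z_0\le ak/2\bigm|\mathcal G_0\big)\le\exp\big(-a^2k/(32B^2)\big).
\]
In particular, $\liminf Z_k/k\ge a/2$ almost surely.
\end{lem}
\begin{proof}
Apply Azuma's inequality to the martingale part of $Z$, whose increments are bounded by $2B$. The last assertion follows from the Borel--Cantelli lemma.
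\end{proof}

\subsection{Two martingales that drive each other}
For vectors $x,y$ in a real Hilbert space, not both zero, define
\[
W(x,y)=\Psi(\|x\|^2,\|y\|^2),\qquad \Psi(X,Y)=\log(X+Y)+\tfrac12\log(X^2+Y^2).
\]
With $\|(x,y)\|^2=\|x\|^2+\|y\|^2$, we have
\begin{equation}\label{eq:Wnorm}
4\log\|(x,y)\|-\tfrac12\log2\le W(x,y)\le4\log\|(x,y)\|.
\end{equation}
The following estimate does not depend on the dimension, and it assumes nothing about the directions of the increments.

\begin{prop}\label{prop:pair}
There is an absolute constant $\delta_0\in(0,\frac1{10})$ with the following property. Let $s>0$ and let $\F\subset\F'$ be $\sigma$-algebras. Let $(x,y)\ne0$ be $\F$-measurable, let $x'=x+\Delta$ be $\F'$-measurable, and let $y'=y+\Delta'$. Suppose that
\begin{gather*}
\E[\Delta\mid\F]=0,\quad \|\Delta\|\le\delta_0\|y\|,\quad \big|\E[\|\Delta\|^2\mid\F]-s\|y\|^2\big|\le\delta_0s\|y\|^2,\\
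\E[\Delta'\mid\F']=0,\quad \|\Delta'\|\le\delta_0\|x'\|,\quad \big|\E[\|\Delta'\|^2\mid\F']-s\|x'\|^2\big|\le\delta_0s\|x'\|^2.
\end{gather*}
Then $|W(x',y')-W(x,y)|\le1$ and $\E[W(x',y')-W(x,y)\mid\F]\ge s/10$.
\end{prop}
\begin{proof}
Condition on $\F$, and write $X,Y,X',Y'$ for the squared norms of $x,y,x',y'$. Scaling all the vectors only adds a constant to $W$, so we may assume that $X+Y=1$. For small $\delta_0$, the points $(X,Y)$, $(X',Y)$ and $(X',Y')$ lie within $O(\delta_0)$ of one another in the convex region $\{X,Y\ge0,\ \frac12\le X+Y\le2\}$. There $\Psi$ is smooth with bounded derivatives, which gives the first assertion. All implied constants in this proof are absolute.

Since $X'-X=2\langle x,\Delta\rangle+\|\Delta\|^2$, the hypotheses and the Cauchy--Schwarz inequality give
\begin{align*}
\E(X'-X)&=sY+O(\delta_0s),\\
\E(X'-X)^2&\le4sXY+O(\delta_0s),\\
\E|X'-X|^3&=O(\delta_0s).
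\end{align*}
By Taylor's formula,
\[
\E[\Psi(X',Y)-\Psi(X,Y)]\ge s\,a(X,Y)-O(\delta_0s),
\]
where
\[
a(X,Y)=Y\,\partial_X\Psi+2XY\min(\partial_X^2\Psi,0).
\]
The function $\Psi$ is symmetric, so the same argument gives
\[
\E[\Psi(X',Y')-\Psi(X',Y)\mid\F']\ge s\,a(Y,X')-O(\delta_0s).
\]
As $a$ is Lipschitz on the region above, we may replace $a(Y,X')$ by $a(Y,X)$. It now suffices to show that $a(X,Y)+a(Y,X)\ge\frac19$.

Assume by symmetry that $X\ge Y$, and put $Q=X^2+Y^2$. Because $\min(\cdot,0)$ is superadditive, we may bound the contributions of the two terms of $\Psi$ separately. The term $\log(X+Y)$ contributes $1-4XY=(X-Y)^2$. The term $\frac12\log Q$ has first derivatives $X/Q$ and $Y/Q$, and its second derivatives in $X$ and in $Y$ are $-(X^2-Y^2)/Q^2$ and $(X^2-Y^2)/Q^2$. It therefore contributes
\[
\frac{2XY}{Q}-\frac{2XY(X^2-Y^2)}{Q^2}=\frac{4XY^3}{Q^2}.
\]
Both contributions are non-negative. If $Y\le\frac13$, then the first is at least $\frac19$. If $Y\ge\frac13$, then $X\ge\frac12$ and $Q\le\frac59$, so the second is at least $\frac6{25}$.
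\end{proof}

\section{Growth of the weighted tangent vector}\label{sec:growth}
We now follow a perturbation of the right-movers as the left-movers pass through them one at a time. Throughout, $n\ge1$ is the number of the step and $j\ge0$ is the depth. A subscript $j$ refers to the site $(n,j)$, and a prime on a right-mover refers to the site $(n+1,j)$.

\subsection{The sine-Gordon lattice}
To treat infinitesimal and finite perturbations together, we consider the equation
\begin{equation}\label{eq:Xi}
\square\eta=\Xi(u,\eta)\,\eta.
\end{equation}
Here $u$ is as in Theorem \ref{thm:main}, and $\Xi\colon\T\times\R\to[-L,L]$ is a measurable function such that, for every $d\in\R$,
\begin{equation}\label{eq:admissible}
\int_\T\Xi(\theta,d)\,\frac{d\theta}{2\pi}=0,\qquad\Big|\int_\T\Xi(\theta,d)^2\,\frac{d\theta}{2\pi}-\sigma^2\Big|\le\frac{\delta_0}2\sigma^2.
\end{equation}
The linearized equation is the case $\Xi(\theta,d)=f'(\theta)$.

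Let $\eta$ solve \eqref{eq:Xi} with fixed, finitely supported initial values. Define $\dot S=(\dot q,\dot p)$ and $\dot T=(\dot\theta,\dot\phi)$ by substituting $\eta$ for $u$ in \eqref{eq:coords}. At each collision,
\begin{equation}\label{eq:SGlin}
\dot q'=\dot q+\dot\phi,\quad \dot p'=\dot p+\Xi(q',\dot q')\dot q',\quad
\dot\theta'=\dot\theta+\dot p,\quad \dot\phi'=\dot\phi+\Xi(\theta',\dot\theta')\dot\theta'.
\end{equation}
We place the support as in Subsection \ref{subsec:local}. The statements \eqref{eq:local} use only locality, so they hold here, with the maximum norm on coordinates and $\Lambda=2+2L$. Define $b(n)=(x,y)\in\ell^2\oplus\ell^2$ by
\[
x_j=\epsilon^{2j}\dot q_j,\qquad y_j=\epsilon^{2j+1}\dot p_j.
\]
If $\epsilon\le1/(2\Lambda)$, then \eqref{eq:local} gives
\begin{equation}\label{eq:compare}
\|b(n)\|\le2\|\dot\omega(n)\|.
\end{equation}

\begin{prop}\label{prop:SG}
There are absolute constants $c_1,c_2\in(0,\frac14]$ such that the following holds with $\epsilon=c_1/(1+L)$ and $s=\epsilon^2\sigma^2$. On the event $b(1)\ne0$, for all $n\ge1$,
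\[
\P\Big(\|b(n+1)\|\le\tfrac12e^{sn/80}\|b(1)\|\Bigm|\F_1\Big)\le e^{-c_2s^2n}.
\]
\end{prop}
\begin{proof}
We check that the step from $b(n)=(x,y)$ to $b(n+1)=(x',y')$ satisfies the hypotheses of Proposition \ref{prop:pair}, where $\F=\F_n$ and $\F'$ is generated by $\F_n$ and $\theta_0$.

By Lemma \ref{lem:fresh}(3), the pair $(\theta_0,\phi_0)$ is uniform on $\T^2$ given $\F$. By \eqref{eq:SGgate},
\[
\theta_{j+1}=\theta_j+p_j,\qquad\phi_{j+1}=\phi_j+f(\theta_{j+1}).
\]
Hence each $\theta_j$ is $\F'$-measurable and is uniform given $\F$, and each $q_j'=q_j+\phi_j$ is uniform given $\F'$.

Since $\dot\theta_0=\dot\phi_0=0$, the equations \eqref{eq:SGlin} give
\[
\dot\theta_l=\sum_{0\le k<l}\dot p_k,\qquad
\dot q_j'=\dot q_j+\sum_{0\le l\le j}\xi_l\dot\theta_l,\qquad
\dot p_j'=\dot p_j+\zeta_j\dot q_j',
\]
where $\xi_l=\Xi(\theta_l,\dot\theta_l)$ and $\zeta_j=\Xi(q_j',\dot q_j')$. The $\dot\theta_l$ are $\F$-measurable and the $\dot q_j'$ are $\F'$-measurable. By \eqref{eq:admissible}, each $\xi_l$ given $\F$, and each $\zeta_j$ given $\F'$, has mean zero and variance within $\delta_0\sigma^2/2$ of $\sigma^2$.

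Let $\tau$ be the isometry of $\ell^2$ defined by $(\tau y)_0=0$ and $(\tau y)_{j+1}=y_j$. Let $P=(1-\epsilon^2\tau)^{-1}$, so that $\|P-1\|\le2\epsilon^2$. Regarding $\xi$ and $\zeta$ as diagonal operators, we can rewrite the last display as
\[
x'=x+\Delta,\quad \Delta=\epsilon P\xi P\tau y,\qquad\qquad y'=y+\Delta',\quad\Delta'=\epsilon\zeta x'.
\]
Both increments have conditional mean zero. They satisfy $\|\Delta\|\le4\epsilon L\|y\|$ and $\|\Delta'\|\le\epsilon L\|x'\|$.

For an $\F$-measurable vector $z$ we have $\E[\|\xi z\|^2\mid\F]=\sum_lz_l^2\,\E[\xi_l^2\mid\F]$. This does not involve the correlations between different $\xi_l$. Taking $z=P\tau y$, we find that $\E[\|\Delta\|^2\mid\F]$ lies between the two numbers
\[
(1\pm2\epsilon^2)^4(1\pm\delta_0/2)\,s\|y\|^2.
\]
In the same way, $\E[\|\Delta'\|^2\mid\F']$ lies between the numbers $(1\pm\delta_0/2)s\|x'\|^2$.

Thus Proposition \ref{prop:pair} applies if $c_1$ is small enough. Now use Lemma \ref{lem:azuma} with $Z_k=W(b(k+1))$, $a=s/10$ and $B=1$, and then \eqref{eq:Wnorm}.
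\end{proof}

\subsection{The Ising swap model}
In this subsection $\alpha\sin2\beta\sin2\gamma\ne0$, and implied constants may depend on $\alpha,\beta,\gamma$. Let $e=(0,0,1)$, and put
\[
G_j=R_x(2\gamma)R_z(\alpha T_j^z),\qquad H_j=R_x(2\beta)R_z(\alpha S_j^z).
\]
Then $S_j'=G_jS_j$ and $T_{j+1}=H_jT_j$. Differentiating these relations gives
\begin{equation}\label{eq:isinglin}
\dot S_j'=G_j\big(\dot S_j+\alpha\dot T_j^z\,e\times S_j\big),\qquad
\dot T_{j+1}=H_j\big(\dot T_j+\alpha\dot S_j^z\,e\times T_j\big).
\end{equation}
Since $\dot T_0=0$, it follows that
\[
\dot T_j^z=\alpha\sum_{0\le k<j}\xi_{jk}\dot S_k^z,\qquad \xi_{jk}=e\cdot H_{j-1}\cdots H_k(e\times T_k).
\]
We have $|\xi_{jk}|\le1$. The $H_k$ are $\F_n$-measurable and $T_k$ is uniform given $\F_n$, so $\E[\xi_{jk}\mid\F_n]=0$.

Put $\widetilde T_j=R_z(\alpha S_j^z)T_j$, which is also uniform given $\F_n$. We have $T_{j+1}=R_x(2\beta)\widetilde T_j$ and $H_j(e\times T_j)=R_x(2\beta)(-\widetilde T_j^y,\widetilde T_j^x,0)$. Reading off coordinates,
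\begin{align}
\xi_{j+1,j}&=\sin2\beta\;T^x_{j+1},\label{eq:nn}\\
T_{j+1}^x&=\cos(\alpha S_j^z)\,T_j^x-\sin(\alpha S_j^z)\,T_j^y,\label{eq:Tx}\\
(T_j^z,T_{j+1}^z)&=\big(\widetilde T_j^z,\ \sin2\beta\;\widetilde T_j^y+\cos2\beta\;\widetilde T_j^z\big).\label{eq:Tz}
\end{align}

Define $b(n)\in\ell^2(\R^3)$ by $b_j=\epsilon^j\dot S_j$. If $\epsilon\le1/(2\Lambda)$, then \eqref{eq:compare} holds again. The evolution of $b$ is
\begin{equation}\label{eq:bstep}
b_j'=G_j(b_j+\epsilon\Delta_j),\qquad \Delta_j=\alpha^2\,(e\times S_j)\sum_{0\le k<j}\epsilon^{j-1-k}\xi_{jk}b_k^z.
\end{equation}
Define a linear operator $A$ by $(Ab)_0=0$ and $(Ab)_j=\sqrt3\,T_j^x\,b_{j-1}^z\,e\times S_j$ for $j\ge1$. By Young's inequality and \eqref{eq:nn},
\[
\|\Delta\|\le2\alpha^2\|b\|,\qquad \big\|\Delta-3^{-1/2}\alpha^2\sin2\beta\,Ab\big\|\le2\alpha^2\epsilon\|b\|.
\]
The $G_j$ are isometries and $\E[\Delta\mid\F_n]=0$. Expanding the logarithm to second order therefore gives
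\begin{equation}\label{eq:ito}
\E\Big[\log\frac{\|b(n+1)\|^2}{\|b(n)\|^2}\Bigm|\F_n\Big]=\kappa\epsilon^2\,\mathcal Q_n\Big(\frac{b(n)}{\|b(n)\|}\Big)+O(\epsilon^3),
\end{equation}
where $\kappa=\frac13\alpha^4\sin^22\beta$ and, for an $\F_n$-measurable unit vector $b$,
\[
\mathcal Q_n(b)=\E\big[\|Ab\|^2-2\langle b,Ab\rangle^2\bigm|\F_n\big].
\]
Since $\|A\|\le\sqrt3$, the function $\mathcal Q_n$ is Lipschitz on the unit sphere, with an absolute constant.

The term $\langle b,Ab\rangle^2$ couples all depths. Our first task is to bound it by local quantities. Suppose that $b_j\perp S_j$ for all $j$. Write $b_j=r_jv_j$, where $r_j\ge0$ and $v_j\perp S_j$ is a unit vector, chosen measurably if $r_j=0$. Put $w_j=S_j\times v_j$, and let $E_j\in\SO(3)$ be the frame with columns $S_j,v_j,w_j$. For two frames $E=(S,v,w)$ and $\hat E=(\hat S,\hat v,\hat w)$, define
\[
\psi_1(E,\hat E)=(v^z)^2\big((\hat v^z)^2-(\hat w^z)^2\big),\qquad
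\psi_2(E,\hat E)=(v^z\hat w^z)^2\sin^2(\alpha S^z).
\]

\begin{lem}\label{lem:localbound}
Let $b$ be an $\F_n$-measurable unit vector with $b_j\perp S_j$ for all $j$, and let $J=\{j: r_j>0,\ r_{j+1}\le2r_j\}$. Then $\sum_{j\in J}r_j^2\ge\frac34$ and
\[
\mathcal Q_n(b)\ge\sum_{j\ge0}r_j^2\,\psi_1(E_j,E_{j+1})+\frac15\sum_{j\in J}r_j^2\,\psi_2(E_j,E_{j+1}).
\]
\end{lem}
\begin{proof}
If $j\notin J$, then $r_j^2\le r_{j+1}^2/4$. Summing over these $j$ proves the first claim.

All expectations below are conditional on $\F_n$. For each $j$, the coordinates of $\sqrt3\,T_j$ are orthonormal random variables. Put $z_j=v_j\cdot(Ab)_j$. Since $v_j\cdot(e\times S_j)=w_j^z$, we have
\[
z_0=0,\qquad z_{j+1}=\sqrt3\,T_{j+1}^x\,r_jv_j^zw_{j+1}^z.
\]
Let $Z=\langle b,Ab\rangle=\sum_jr_jz_j$ and $d_j=z_j-r_jZ$. As $\sum_jr_j^2=1$, we have $Z^2=\sum_jz_j^2-\sum_jd_j^2$. Also $|e\times S_j|^2=(v_j^z)^2+(w_j^z)^2$, so
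\begin{align*}
\mathcal Q_n(b)&=\sum_jr_j^2(v_j^z)^2\big((v_{j+1}^z)^2+(w_{j+1}^z)^2\big)-2\sum_j\E z_j^2+2\sum_j\E d_j^2\\
&=\sum_jr_j^2\,\psi_1(E_j,E_{j+1})+2\sum_j\E d_j^2.
\end{align*}

Fix $j\in J$ and let $\rho=r_{j+1}/r_j\le2$. Then $d_{j+1}-\rho d_j=z_{j+1}-\rho z_j$. By \eqref{eq:Tx}, this is a linear combination of $\sqrt3\,T_j^x$ and $\sqrt3\,T_j^y$, and the coefficient of the latter is $-r_jv_j^zw_{j+1}^z\sin(\alpha S_j^z)$. Hence
\[
r_j^2\,\psi_2(E_j,E_{j+1})\le\E(d_{j+1}-\rho d_j)^2\le5\,\E(d_j^2+d_{j+1}^2).
\]
Summing over $j\in J$ gives $\sum_{j\in J}r_j^2\psi_2(E_j,E_{j+1})\le10\sum_j\E d_j^2$, as required.
\end{proof}

With respect to Haar measure on $\SO(3)\times\SO(3)$, the function $\psi_1$ has mean zero and $\psi_2$ has mean $\bar\psi>0$. The next lemma allows us to replace both functions by their means.

\begin{lem}\label{lem:walk}
The conditional law $\nu$ of $(G_j,G_{j+1})$ given $\F_n$ is deterministic, and does not depend on $n$ or $j$. There exists $m\ge1$ such that, for all $(E,\hat E)\in\SO(3)^2$,
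\begin{align*}
\frac1m\sum_{k=0}^{m-1}\int\psi_1(GE,\hat G\hat E)\,d\nu^{*k}(G,\hat G)&\ge-\tfrac1{20}\bar\psi,\\
\frac1m\sum_{k=0}^{m-1}\int\psi_2(GE,\hat G\hat E)\,d\nu^{*k}(G,\hat G)&\ge\tfrac{19}{20}\bar\psi.
\end{align*}
\end{lem}
\begin{proof}
The first assertion follows from \eqref{eq:Tz}, because $\widetilde T_j$ is uniform given $\F_n$. Since $\sin2\beta\ne0$, the support of the law of $(T_j^z,T_{j+1}^z)$ contains a neighborhood of the origin in $\R^2$.

Let $\Gamma$ be the group generated by the support of $\nu$. It contains $(R_x(2\gamma),R_x(2\gamma))$. As $\alpha\ne0$, it also contains $(R_z(a),R_z(a'))$ for all small $a,a'$, and hence for all $a,a'$. By conjugation, it contains all rotations about the axis $R_x(2\gamma)e$ in each factor separately. This axis is not the $z$-axis, since $\sin2\gamma\ne0$. The rotations about two distinct axes generate $\SO(3)$, so $\Gamma=\SO(3)^2$.

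We now use the theorem of Kawada and It\^o \cite{KI}: if the support of a probability measure $\nu$ on a compact metrizable group generates a dense subgroup, then $\frac1m\sum_{k<m}\nu^{*k}$ converges weakly to Haar measure. The right translates of $\psi_1$ and $\psi_2$ form a bounded equicontinuous family, so the convergence is uniform in $(E,\hat E)$.
\end{proof}

\begin{prop}\label{prop:ising}
If $\epsilon>0$ is small enough, depending only on $\alpha,\beta,\gamma$, then almost surely on the event $b(1)\ne0$,
\[
\liminf_{n\to\infty}\frac1n\log\|b(n)\|\ge\frac{\kappa\bar\psi\,\epsilon^2}{160}.
\]
\end{prop}
\begin{proof}
Fix $m$ as in Lemma \ref{lem:walk}. Condition on $\F_n$ and normalize so that $\|b(n)\|=1$. For $0\le k<m$, let $\bar b(k)$ be obtained from $b(n)$ by applying the steps $n,\dots,n+k-1$ of \eqref{eq:bstep} with $\Delta$ replaced by zero. Then $\bar b(k)$ is an $\F_{n+k}$-measurable unit vector, its $j$th component is orthogonal to $S(n+k,j)$, and $\|b(n+k)-\bar b(k)\|=O(\epsilon)$. By \eqref{eq:ito} and the Lipschitz property of $\mathcal Q_{n+k}$,
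\[
\E\big[\log\|b(n+m)\|^2\bigm|\F_n\big]=\kappa\epsilon^2\sum_{k=0}^{m-1}\E\big[\mathcal Q_{n+k}(\bar b(k))\bigm|\F_n\big]+O(\epsilon^3).
\]

Apply Lemma \ref{lem:localbound} to $\bar b(k)$. The numbers $r_j$ and the set $J$ are $\F_n$-measurable and do not depend on $k$. We choose the frames at $k=0$ and then multiply each $E_j$ on the left by the rotation $G_j$ of each step. By Lemma \ref{lem:walk}, each pair $(E_j,E_{j+1})$ performs a random walk with step distribution $\nu$. Hence the sum above is at least
\[
m\bar\psi\big(-\tfrac1{20}+\tfrac15\cdot\tfrac34\cdot\tfrac{19}{20}\big)\ge m\bar\psi/20.
\]

For small $\epsilon$, the process $Z_k=\log\|b(1+km)\|^2$ thus has bounded increments and drift at least $m\kappa\bar\psi\epsilon^2/40$. Lemma \ref{lem:azuma} gives the claim along the times $1+km$. Between these times $\log\|b(n)\|$ changes by a bounded amount.
\end{proof}

\section{Conclusion}\label{sec:conclusion}
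It remains to return from light rays to the original time variable. We first prove the three theorems of the introduction and then treat finite perturbations.

\subsection{Proofs of the Main Theorems}
\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $\Xi(\theta,d)=f'(\theta)$ satisfies \eqref{eq:admissible}, and $\sigma>0$ because $f$ is not constant. By Proposition \ref{prop:SG}, the Borel--Cantelli lemma and \eqref{eq:compare},
\[
\liminf_{t\to\infty}\frac1t\log\|\dot\omega(t)\|\ge\frac{s}{80}=\frac{c_1^2\sigma^2}{80(1+L)^2}
\]
almost surely on the event $b(1)\ne0$. The gate \eqref{eq:SGgate} is its own mirror image, so by Lemma \ref{lem:mirror} the bound holds almost surely. Finally, \eqref{eq:coords} gives $\|\dot\omega(t)\|\le2\max_x(|\eta(t,x)|+|\eta(t+1,x)|)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ising}]
The mirror image of \eqref{eq:ising} is obtained by exchanging $\beta$ and $\gamma$, which preserves the condition $\alpha\sin2\beta\sin2\gamma\ne0$. The first assertion therefore follows from Proposition \ref{prop:ising}, inequality \eqref{eq:compare} and Lemma \ref{lem:mirror}. The second assertion is Lemma \ref{lem:degenerate} in the appendix.
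\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
For the gate $\Phi^K$, the derivative of $g_T$ at $(q,p)$ is
\[
\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\V&1\end{pmatrix},\qquad V=K\cos(q-\theta).
\]
At each step $\theta$ is uniform and independent of the past. So, from any starting point, the successive values of $V$ are independent, with a common law whose support is $[-|K|,|K|]$. The corresponding matrices generate a group that contains the first factor above and all lower unipotent matrices. This group is $\SL(2,\R)$.

We use Furstenberg's theorem \cite{Fur} in the following form \cite[Part A, Ch.~III]{BL}. Suppose that $A_1,A_2,\dots$ are independent, identically distributed and bounded in $\SL(2,\R)$, and that their support generates an unbounded group that preserves no finite union of lines. Then $\frac1m\E\log\|A_m\cdots A_1v\|$ converges to a limit $\lambda>0$, uniformly over unit vectors $v$.

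In our case this gives $\lambda=\lambda(K)>0$ and $m$ such that
\begin{equation}\label{eq:expanding}
\E\log\|D_Sg^mv\|>m\lambda/2\qquad\text{for all $S\in\T^2$ and all unit vectors $v$}.
\end{equation}
By compactness, \eqref{eq:expanding} holds for every gate $\Phi$ in a $C^1$ neighborhood of $\Phi^K$. If the neighborhood is small enough, then all the maps $g_T$ are diffeomorphisms. Applying \eqref{eq:expanding} conditionally to $k$ consecutive blocks of $m$ maps gives $\E\log\|D_Sg^{km}\|\ge km\lambda/2$. Hence $\chi(\Phi)\ge\lambda/2$, and Proposition \ref{prop:entropy} proves the theorem with $h_K=\lambda(K)/2$.
\end{proof}

\subsection{Finite perturbations}
\begin{thm}\label{thm:finite}
Let $f$ and $u$ be as in Theorem \ref{thm:main}. There are $d_0\in(0,\frac12)$ and $C,a>0$, depending only on $f$, such that the following holds for $0<\delta<d_0$. Let $\tilde u$ be the solution of \eqref{eq:SG} obtained by adding $\delta$ to the single initial value $u(1,1)$. Then, with probability at least $1-\delta^a$, there is a point $(t,x)$ with $t\le C\log(1/\delta)$ at which $u$ and $\tilde u$ are at distance at least $d_0$ in $\T$.
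\end{thm}
\begin{proof}
Let $\Xi(\theta,d)=(f(\theta+d)-f(\theta))/d$ if $0<|d|\le d_0$, and let $\Xi(\theta,d)=f'(\theta)$ otherwise. Then $|\Xi|\le L$, and $\Xi(\cdot,d)$ has mean zero. The difference quotients converge uniformly to $f'$, so \eqref{eq:admissible} holds if $d_0$ is small. We also require that $(3+L)d_0\le\pi$.

Let $\eta$ solve \eqref{eq:Xi} with $\eta(1,1)=\delta$ and all other initial values zero. Let $t_*$ be the first time at which $\max_x|\eta(t,x)|>d_0$. By induction on $t$, we have $\tilde u=u+\eta$ up to and including time $t_*$. Also $|\eta(t_*,x)|\le(3+L)d_0\le\pi$ for all $x$. So $u$ and $\tilde u$ are at distance more than $d_0$ at some point $(t_*,x)$.

The perturbation is supported at the site $(0,0)$ of the circuit, and the first coordinate of $\dot S(1,0)$ is $\eta(1,1)$. Thus $\|b(1)\|\ge\delta$. Let $n$ be the least integer with $\frac12e^{sn/80}\delta\ge4$. By Proposition \ref{prop:SG}, with probability at least $1-e^{-c_2s^2n}$ we have $\|b(n+1)\|\ge4$. In that case \eqref{eq:compare} and \eqref{eq:coords} show that $|\eta|\ge1$ somewhere at time $n+1$ or $n+2$, so $t_*\le n+2$. Since $n=\lceil80s^{-1}\log(8/\delta)\rceil$, the theorem follows.
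\end{proof}

\begin{rem}
The estimate in Theorem \ref{thm:finite} involves only the initial data within distance $O(\log(1/\delta))$ of the perturbation. It therefore also holds, with the same constants, on every periodic chain whose length is at least a large constant times $\log(1/\delta)$.
\end{rem}

\appendix
\section{Upper bounds}
For \eqref{eq:SG}, the mean square of a tangent vector satisfies a closed equation, as it does for a wave equation with multiplicative white noise \cite{CD}.

\begin{prop}
In the setting of Theorem \ref{thm:main}, almost surely
\[
\limsup_{t\to\infty}\frac1t\log\max_x|\eta(t,x)|\le\operatorname{arsinh}(\sigma/2).
\]
\end{prop}
\begin{proof}
Let $G(t,x)=1$ if $|x|<t$ and $t+x$ is odd, and let $G(t,x)=0$ otherwise. This is the retarded fundamental solution of $\square$. Let $\eta^0$ solve $\square\eta^0=0$ with the same initial values as $\eta$, and put $F=f'(u)\eta$. Then
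\[
\eta(t,x)=\eta^0(t,x)+\sum_{1\le r<t}\sum_yG(t-r,x-y)F(r,y).
\]

Let $\mathcal H_k$ be generated by the initial values $u(t,x)$ with $t\in\{0,1\}$ and $t+x<k$. For $t\ge1$, the equations for $u$ and $\eta$ express their increments along the line $t+x=k$ in terms of the two preceding lines. By induction on $k$, the values of $u$ on the lines $t+x<k$ and of $\eta$ on the lines $t+x\le k$ are $\mathcal H_k$-measurable. So is $u(t,k-t)-u(1,k-1)$ for $t\ge1$. Hence $u(t,k-t)$ is uniform given $\mathcal H_k$, and
\[
\E[F(t,k-t)\mid\mathcal H_k]=0,\qquad\E[F(t,k-t)^2\mid\mathcal H_k]=\sigma^2\eta(t,k-t)^2.
\]

It follows that the values of $F$ at points with different $t+x$ are orthogonal. By symmetry, the same is true of points with different $t-x$, and thus of any two distinct points. Since $G^2=G$ and $\sum_xG(t,x)=t$ for $t\ge0$, the function $\mathcal E(t)=\sum_x\E\,\eta(t,x)^2$ satisfies
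\[
\mathcal E(t)=\sum_x\eta^0(t,x)^2+\sigma^2\sum_{1\le r<t}(t-r)\,\mathcal E(r).
\]
The first term is $O(t)$. If $\lambda>\operatorname{arsinh}(\sigma/2)$, then
\[
\sigma^2\sum_{k\ge1}ke^{-2\lambda k}=\frac{\sigma^2}{4\sinh^2\lambda}<1,
\]
and so $\mathcal E(t)=O(e^{2\lambda t})$ by induction. Markov's inequality and the Borel--Cantelli lemma complete the proof.
\end{proof}

\begin{lem}\label{lem:degenerate}
If $\alpha\sin2\beta\sin2\gamma=0$, then every local perturbation of the Ising swap model satisfies $\|\dot\omega(t)\|\le(1+|\alpha|t)^2\|\dot\omega(0)\|$.
\end{lem}
\begin{proof}
The formulas \eqref{eq:isinglin} hold at every collision and for all parameters. If $\alpha=0$, they show that the linearized gate is an isometry. If $\sin2\beta=0$, then $H_je=\pm e$, so $|\dot T^z|$ is constant along the path of each left-mover. Each collision then increases $|\dot S|$ by at most $|\alpha|\,\|\dot\omega(0)\|$, and it increases $|\dot T|$ by at most $|\alpha|\,|\dot S|$. Summing over $t$ collisions gives the bound. The case $\sin2\gamma=0$ is the mirror image of this one.
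\end{proof}

\end{document}
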